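\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lg}{Lg}

\begin{document}

\title[Gel'fond's problem and geometric progressions]{Gel'fond's problem, derivatives and integer values on geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slowest possible growth of a transcendental entire function which, together with its first $s-1$ derivatives, takes integer values at the powers of an integer $q$. Gel'fond found the optimal constant $1/4$ for $s=1$. We prove that the optimal constant for $s=2$ is $1/2$, and that it is attained by a multiple of a $q$-exponential function. The same constant is optimal for functions taking integer values on two geometric progressions of ratio $q$. For every $s$, we show that the optimal constant is $s/4$ if the function and these derivatives are also rational at the negative powers of $q$.
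\end{abstract}

\maketitle

\section{Introduction and notation}
\noindent
A transcendental entire function which takes integer values on a prescribed infinite set of integers cannot grow too slowly. The first result of this kind is due to P\'olya \cite{polya} and concerns the nonnegative integers. Its multiplicative counterpart, for a geometric progression, is due to Gel'fond \cite{gelfond1}. The purpose of this article is to find the exact growth threshold in the multiplicative setting when conditions are also imposed on derivatives.
\medskip

\noindent
Throughout, $\OO$ is either $\Z$ or the ring of integers of an imaginary quadratic field, and $K$ is its field of fractions. Thus every nonzero element of $\OO$ has modulus at least $1$. We fix $q\in\OO$ with $Q:=|q|>1$, and we put
$$
p:=1/q,\qquad \Lg x:=\frac{\log|x|}{\log Q},\qquad \theta:=z\frac{d}{dz},\qquad (x;y)_n:=\prod_{0\leq i<n}(1-xy^i),
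$$
where $n=\infty$ is allowed if $|y|<1$. For an entire function $f(z)=\sum_k f_kz^k$ we set
$$
L_f(u):=\max_{|z|=Q^u}\Lg f(z),\qquad \gamma(f):=\limsup_{u\to\infty}\frac{L_f(u)}{u^2}.
$$
In other words, $\gamma(f)$ is the upper limit of $\log Q\cdot\log |f|_R/(\log R)^2$, where $|f|_R$ is the maximum of $|f|$ on $|z|=R$. For a positive integer $s$, consider the condition
\begin{equation}\label{Is}\tag{$\mathcal I_s$}
f^{(\nu)}(q^n)\in\OO\quad\mbox{for all } n\geq0 \mbox{ and } 0\leq\nu<s .
\end{equation}

\begin{problem}
Determine the infimum $\gamma_s$ of $\gamma(f)$ over all transcendental entire functions $f$ satisfying \eqref{Is}.
\end{problem}

\noindent
In the classical case $\OO=\Z$, Gel'fond \cite{gelfond1} showed in 1933 that $\gamma_1=1/4$, and he took up the question with derivatives in 1967 \cite{gelfond2}. It was then studied by Bundschuh and Shiokawa \cite{bs} and by Welter \cite{welter1,welter3}, who gave lower bounds for these constants. Other sets of geometric growth were considered by B\'ezivin \cite{bezivin1,bezivin2} and Welter \cite{welter2}; further references can be found in the survey \cite{survey}. To our knowledge, the value of $\gamma_s$ was not known for any $s\geq2$. Our main result solves the problem for $s=2$.

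\begin{theorem}\label{main}
Let $f$ be an entire function such that $f(q^n)\in\OO$ and $f'(q^n)\in\OO$ for all $n\geq0$. If
\begin{equation}\label{growth}
L_f(u)\leq \frac{u^2}{2}-3u^{3/2}\quad\mbox{for all large } u,
\end{equation}
then $f$ is a polynomial. On the other hand, the transcendental function
$$
E(z):=\frac{z\,(z;p)_\infty}{(p;p)_\infty}
$$
satisfies $(\mathcal I_2)$ and $L_E(u)=u^2/2+O(u)$. In particular $\gamma_2=1/2$.
\end{theorem}

\noindent
The double points $q^n$ may be split into two progressions.

\begin{theorem}\label{two}
Let $\alpha,\beta$ be nonzero elements of $\OO$ with $\alpha/\beta\notin q^{\Z}$. An entire function $f$ which satisfies \eqref{growth} and takes values in $\OO$ at all the points $\alpha q^n$ and $\beta q^n$, $n\geq0$, is a polynomial. There are transcendental entire functions $f$ with values in $\OO$ at these points and $L_f(u)\leq u^2/2+O(u)$.
\end{theorem}

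\noindent
For any number of derivatives, we obtain the exact constant under an additional hypothesis at the negative powers of $q$. This hypothesis involves no bound on denominators.

\begin{theorem}\label{higher}
Let $s\geq1$ and let $f$ be an entire function satisfying \eqref{Is}, such that $f^{(\nu)}(q^{-n})\in K$ for all $n\geq1$ and $0\leq\nu<s$. If $\gamma(f)<s/4$, then $f$ is a polynomial. There are transcendental entire functions with the same arithmetic properties and $\gamma(f)=s/4$.
\end{theorem}

\medskip
\noindent{\bf Remarks.}

\noindent
1- For $s\geq3$ we do not determine $\gamma_s$ itself. Theorem~\ref{higher} shows that $\gamma_s\leq s/4$, and that strict inequality could only come from functions for which some $f^{(\nu)}(q^{-n})$ lies outside $K$. For $s=2$ we do not claim that the secondary term in \eqref{growth} is optimal.
\smallskip

\noindent
2- The plan of first deriving a functional equation from the growth condition, and then excluding its transcendental solutions, comes from the works of Waldschmidt \cite{waldschmidt} and Gramain \cite{gramain} on additive problems. We carry it out with interpolation determinants in the sense of Laurent \cite{laurent}. Keeping track of the exact power of $q$ in such a determinant is an idea used by B\'ezivin \cite{bezivin3} for Hankel determinants.
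\smallskip

\noindent
3- Theorems~\ref{main} and~\ref{two} rest on a transformation which sends $f$ to an entire function $\varphi$ with rational values on progressions tending to $0$. Its kernel is modelled on the generating function of the Al-Salam--Carlitz polynomials \cite{asc}; for $s=1$, a $q$-analogue of the Laplace transform was used by Wallisser \cite{wallisser}. We then consider the least degree $e$ of the coefficients of a $q$-difference equation for $\varphi$. A small $e$ forces $\varphi$ to grow slowly, whereas a large $e$ provides many independent functions for the determinant. Together, these two facts give a contradiction for every $e$.
\medskip

\noindent
Implied constants may depend on the function under study and on the fixed data ($q$, $s$, $\alpha$, $\beta$, and later $e$ and $\eps$), but never on the indices or on the large parameters $M$ and $D$. We write $O(r)$ for $O(r+1)$.

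\section{An auxiliary determinant}\label{sec:det}
Let $(z_r)_{r\geq0}$ be a sequence of nonzero complex numbers, called nodes, and let $\nu_r$ be the number of $k<r$ with $z_k=z_r$. For an entire function $g$, put
$$
P_r(z):=\prod_{k<r}(z-z_k),\qquad \ell_r(g):=(\theta^{\nu_r}g)(z_r),\qquad
\Delta_r(g):=\frac1{2\pi \mathrm i}\oint\frac{g(z)}{P_{r+1}(z)}\,dz,
$$
where the contour is a circle around $z_0,\dots,z_r$. We also set
$$
\kappa_r:=\ell_r(P_r)=\nu_r!\,z_r^{\nu_r}\prod_{k<r,\ z_k\neq z_r}(z_r-z_k)\neq0 .
$$
Expanding $1/P_{r+1}$ at infinity gives
\begin{equation}\label{series}
\Delta_r(g)=\sum_{t\geq0}g_{r+t}\,h_t(z_0,\dots,z_r),
\end{equation}
where $h_t$ is the complete symmetric polynomial of degree $t$.

\begin{lemma}\label{det}
Let $F_0,\dots,F_{N-1}$ be entire functions, linearly independent over $\C$. Assume that no nonzero element of their span is annihilated by all the $\ell_r$. Then there are integers $0\leq r_0<\dots<r_{N-1}$ such that, for any polynomials $A_r$ with $A_r(z_r)\neq0$,
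\begin{equation}\label{identity}
\det\big(\ell_{r_k}(A_{r_k}F_t)\big)_{k,t}
=\det\big(\Delta_{r_k}(F_t)\big)_{k,t}\prod_{k<N}A_{r_k}(z_{r_k})\,\kappa_{r_k}\neq0 .
\end{equation}
If moreover $F_t=z^t$ for $t<T$, then $r_k=k$ for $k<T$, and the determinant on the right equals its minor with $k,t\geq T$.
\end{lemma}
\begin{proof}
Let $V_r$ be the space of elements of the span which are divisible by $P_r$. We have $\dim V_r/V_{r+1}\leq1$ and $\bigcap V_r=0$. Hence $V_r\neq V_{r+1}$ for exactly $N$ values $r_0<\dots<r_{N-1}$. A change of basis multiplies both sides of \eqref{identity} by the same nonzero number, so we may use a basis of the form $P_{r_t}H_t$ with $H_t$ entire and $H_t(z_{r_t})\neq0$. Both matrices are then triangular. Their diagonal entries are $A_{r_t}(z_{r_t})\kappa_{r_t}H_t(z_{r_t})$ and $H_t(z_{r_t})$, which proves \eqref{identity}.

In the last case the span contains $P_0,\dots,P_{T-1}$, so $r_k=k$ for $k<T$. Moreover $\Delta_r(z^t)=0$ for $t<r$ and $\Delta_r(z^r)=1$.
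\end{proof}

\noindent
We will estimate the size and the denominator of these determinants term by term in their expansion over permutations. The number $N!$ of terms will always be absorbed by the error terms. We will repeatedly use $r_k\geq k$ and the rearrangement inequality: a sum $\sum x_ky_{\pi(k)}$ is largest when the two sequences are ordered in the same way, and smallest when they are ordered in opposite ways.

\section{Progressions tending to zero}\label{sec:zero}
In this section and the next one, $\alpha$ and $\beta$ are nonzero elements of $\OO$ such that $\alpha=\beta$ or $\alpha/\beta\notin q^\Z$. The nodes are
$$
z_{2n}=\alpha q^{-n},\qquad z_{2n+1}=\beta q^{-n}\qquad(n\geq0).
$$
Thus $\ell_{2n}(g)=g(\alpha q^{-n})$, while $\ell_{2n+1}(g)$ is $g(\beta q^{-n})$ if $\alpha\neq\beta$ and $(\theta g)(\alpha q^{-n})$ if $\alpha=\beta$. Theorems~\ref{main} and~\ref{two} will both be deduced from the following statement.

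\begin{theorem}\label{zero}
Let $\varphi(z)=\sum_k\varphi_kz^k$ with $\varphi_k\ll Q^{-3k^{3/2}}$. Assume that
\begin{equation}\label{denom}
(\alpha\beta)^nq^{n^2}\ell_r(\varphi)\in\OO\quad\mbox{for all } r\geq0,\mbox{ where } n=\lfloor r/2\rfloor .
\end{equation}
Then $\varphi$ is a polynomial.
\end{theorem}

\noindent
We begin with estimates common to the two steps of the proof. The nodes tend to $0$, so a nonzero entire function is not annihilated by all the $\ell_r$. Lemma~\ref{det} therefore applies to every independent family; we use it with $A_r=1$. Since $z_r-z_k\ll Q^{-k/2}$ for $k<r$ and $z_r\ll Q^{-r/2}$, we have
\begin{equation}\label{kappa}
\Lg\kappa_r\leq-\frac{r^2}{4}+O(r).
\end{equation}
With $S:=\sum_k|z_k|\in[1,\infty[$, formula \eqref{series} gives
\begin{equation}\label{delta}
|\Delta_r(g)|\leq\sum_{t\geq0}|g_{r+t}|\,S^t .
\end{equation}
For $i,j\geq0$ put $\varphi_{i,j}(z):=z^j\varphi(q^{-i}z)$. The operator $\theta$ commutes with dilations, so \eqref{denom} and Leibniz's rule show that, with $n=\lfloor r/2\rfloor$,
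\begin{equation}\label{denom2}
(\alpha\beta)^{n+i}q^{(n+i)^2+jn}\,\ell_r(\varphi_{i,j})\in\OO,\qquad q^{jn}\ell_r(z^j)\in\OO .
\end{equation}

\begin{proposition}\label{dependent}
Under the assumptions of Theorem~\ref{zero}, the functions $\varphi_{i,j}$ $(i,j\geq0)$ are linearly dependent over $\C$.
\end{proposition}
\begin{proof}
Otherwise, apply Lemma~\ref{det} to the $N=M^2$ functions $\varphi_{i,j}$ with $i,j<M$, where $M$ is large. Put $r'=\max(r-M,0)$. Only coefficients $\varphi_{r'+t}$ with $t\geq0$ occur in the bound \eqref{delta} for $\Delta_r(\varphi_{i,j})$, and $\varphi_{r'+t}$ has weight at most $S^{t+M}$. As $(r'+t)^{3/2}\geq r'^{3/2}+t^{3/2}$, we get
$$
\Lg\Delta_r(\varphi_{i,j})\leq-3r'^{3/2}+O(M).
$$
By \eqref{denom2}, the row $(\ell_r(\varphi_{i,j}))_{i,j}$ has a common denominator $d_r\in\OO\setminus\{0\}$ with
$$
\Lg d_r\leq\frac{r^2}4+\frac32Mr+O(r+M^2).
$$
We combine these bounds with \eqref{kappa} and the inequality $\frac32xy\leq\frac12x^3+y^{3/2}$, valid for $x,y\geq0$. This gives
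$$
\Lg\big(d_r\kappa_r\Delta_r(\varphi_{i,j})\big)\leq\frac32\big(M+O(1)\big)r'-3r'^{3/2}+O(M^2)
\leq\frac{M^3}2-2r'^{3/2}+O(M^2).
$$
After multiplication by $\prod d_{r_k}$, the left side of \eqref{identity} is a nonzero element of $\OO$. Since $r_k'\geq k-M$, we obtain
$$
0\leq\Big(\frac12-\frac45\Big)M^5+O(M^4),
$$
which is false for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zero}]
Assume that $\varphi$ is transcendental. Let $e$ be the least integer for which there is a relation
\begin{equation}\label{equation}
\sum_{i=0}^d a_i(z)\varphi(q^{-i}z)=b(z),
\end{equation}
where $d\geq0$ and $b\in\C[z]$ are arbitrary, and the $a_i\in\C[z]$ have degree at most $e$ and are not all zero. It exists by Proposition~\ref{dependent}. If $e=0$, then $\varphi_k\sum_ia_iq^{-ik}=0$ for all large $k$, and $\varphi$ is a polynomial. Hence $e\geq1$.

We first use \eqref{equation} to improve the bound on $\varphi_k$. After a dilation of the variable in this relation, we may assume that $a_0\neq0$. As $\varphi$ is transcendental, $|b|_R=o(|\varphi|_{R/Q})$. Hence $|\varphi|_R\ll R^e|\varphi|_{R/Q}$ for large $R$, and by iteration $L_\varphi(u)\leq eu^2/2+O(u)$. Cauchy's inequality with $u=k/e$ yields
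\begin{equation}\label{gauss}
\Lg\varphi_k\leq-\frac{k^2}{2e}+O(k).
\end{equation}

Next we use the minimality of $e$. For $M$ large, the $N=(e+1)M$ functions
$$
z^j\quad(0\leq j<M),\qquad \varphi_{i,j}\quad(0\leq i<M,\ 0\leq j<e)
$$
are linearly independent. Apply Lemma~\ref{det} with $T=M$ and let $\mathcal D\neq0$ be the left side of \eqref{identity}. For $0\leq k<eM$ put $\rho_k:=r_{M+k}\geq M+k$. Let $H:=\sum_k\rho_k$, so that $H\geq M^2$.

For $r\geq M$, $i<M$ and $j<e$, the bounds \eqref{delta} and \eqref{gauss} give
$$
\Lg\Delta_r(\varphi_{i,j})\leq-\frac{r^2}{2e}-ir+O(r).
$$
Each value of $i$ occurs in $e$ columns. The sum of the products $i\rho_k$ along a permutation is therefore smallest when $\rho_k$ is paired with $i=M-1-\lfloor k/e\rfloor$. With \eqref{kappa}, we obtain
\begin{equation}\label{upper}
\Lg\mathcal D\leq-\sum_{k<N}\frac{r_k^2}4-\sum_{k<eM}\Big(\frac{\rho_k^2}{2e}+\Big(M-\frac ke\Big)\rho_k\Big)+O(H).
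\end{equation}

We turn to the denominator of $\mathcal D$. The exponent of $q$ in \eqref{denom2} is at most
$$
\frac{r^2}4+\frac{j^2}4\quad\mbox{for } z^j,\qquad\qquad
\frac{r^2}4+ir+i^2+O(r)\quad\mbox{for }\varphi_{i,j}.
$$
The sum of the products $ir$ along a permutation is largest when the monomials occupy the first $M$ rows and $\rho_k$ is paired with $i=\lfloor k/e\rfloor$. The total exponent of $\alpha\beta$ along any permutation is $O(H)$. Taking the largest exponents of $q$ and of $\alpha\beta$ gives a common denominator for all the terms of $\mathcal D$, whence
\begin{equation}\label{lower}
\Lg\mathcal D\geq-\sum_{k<N}\frac{r_k^2}4-\frac{M^3}{12}-\frac{eM^3}3-\sum_{k<eM}\frac ke\,\rho_k-O(H).
\end{equation}

From \eqref{upper} and \eqref{lower} we deduce that, for some constant $C$,
$$
0\leq\frac{M^3}{12}+\frac{eM^3}3+\sum_{k<eM}\psi_k(\rho_k),\qquad
\psi_k(\rho):=\Big(\frac{2k}e-M+C\Big)\rho-\frac{\rho^2}{2e}.
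$$
For $k<eM$ and $\rho\geq M+k$ we have $\psi_k'(\rho)\leq C-M/e$, which is negative when $M$ is large. So $\psi_k(\rho_k)\leq\psi_k(M+k)$, and
\begin{align*}
\sum_{k<eM}\psi_k(\rho_k)&\leq M^3\int_0^e\Big(\Big(\frac{2x}e-1\Big)(1+x)-\frac{(1+x)^2}{2e}\Big)dx+O(M^2)\\
&=\Big(\frac{e^2}6-\frac{e^2+3e+3}6\Big)M^3+O(M^2)=-\frac{e+1}2M^3+O(M^2).
\end{align*}
Therefore $0\leq-\frac{2e+5}{12}M^3+O(M^2)$, a contradiction.
\end{proof}

\section{The first derivative and pairs of progressions}
We now construct the function to which Theorem~\ref{zero} is applied. Let $f$ satisfy \eqref{growth}. Cauchy's inequality with $u=k$ shows that
$$
W_k:=(-1)^kq^{k(k-1)/2}(p;p)_k\,f_k\ll Q^{-3k^{3/2}} .
$$
Hence the linear form
$$
\Lambda\Big(\sum_kc_kt^k\Big):=\sum_kc_kW_k
$$
converges absolutely on every power series in $t$ with a positive radius of convergence. Recall Euler's identities
$$
(xt;p)_\infty=\sum_{k\geq0}\frac{(-1)^kp^{k(k-1)/2}}{(p;p)_k}x^kt^k,\qquad
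\frac1{(yt;p)_\infty}=\sum_{k\geq0}\frac{y^kt^k}{(p;p)_k}\quad(|yt|<1).
$$
The first one gives $f(x)=\Lambda((xt;p)_\infty)$. We define
$$
G(t):=(\alpha t;p)_\infty(\beta t;p)_\infty,\qquad \varphi(y):=\Lambda\Big(\frac{G(t)}{(yt;p)_\infty}\Big).
$$
The series defining $f(x)$ and $\varphi(y)$ converge locally uniformly in $x$ and $y$, so they can be differentiated under $\Lambda$.

\begin{proposition}\label{transform}
We have $\varphi_k\ll Q^{-3k^{3/2}}$. If $\varphi$ is a polynomial, then so is $f$.
\end{proposition}
\begin{proof}
By the second identity of Euler,
$$
(p;p)_k\,\varphi_k=\Lambda(t^kG)=\sum_{j\geq0}G_jW_{k+j}.
$$
The bound follows, since $\sum|G_j|<\infty$ and $|(p;p)_k|$ is bounded away from $0$. Assume that $\Lambda(t^kG)=0$ for all $k\geq k_0$. The series $1/G=\sum_jd_jt^j$ has a positive radius of convergence. By absolute convergence, $W_k=\sum_jd_j\Lambda(t^{k+j}G)=0$ for $k\geq k_0$.
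\end{proof}

\begin{proposition}\label{expansion}
For $0\leq m\leq n$ there are polynomials $c_{n,m}\in q^{-n^2}\OO[X]$ of degree at most $n$ such that, for all $a,b\in\C$ with $a\neq0$,
\begin{equation}\label{kernel}
\frac{(at;p)_\infty(bt;p)_\infty}{(bq^{-n}t;p)_\infty}=\sum_{m=0}^nc_{n,m}(b/a)\,(aq^mt;p)_\infty .
\end{equation}
\end{proposition}
\begin{proof}
We have $q^{m+1}t\,(qt;q)_m=(qt;q)_m-(qt;q)_{m+1}$. By induction on $j$, the monomial $q^{j(j+1)/2}t^j$ is an $\OO$-linear combination of the $(qt;q)_m$ with $m\leq j$. Also $q^{n(n-1)/2}(Xt;p)_n$ is a polynomial of degree $n$ in $Xt$ with coefficients in $\OO$. Hence
$$
(Xt;p)_n=\sum_{m=0}^nc_{n,m}(X)\,(qt;q)_m
$$
with $c_{n,m}$ as stated. Multiply by $(t;p)_\infty$ and use $(qt;q)_m(t;p)_\infty=(q^mt;p)_\infty$. Replacing $t$ by $at$ and $X$ by $b/a$ gives \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of the first assertions of Theorems~\ref{main} and~\ref{two}]
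In the situation of Theorem~\ref{two}, apply $\Lambda$ to \eqref{kernel} with $(a,b)=(\alpha,\beta)$. We find
$$
\varphi(\beta q^{-n})=\sum_{m=0}^nc_{n,m}(\beta/\alpha)f(\alpha q^m)\in\alpha^{-n}q^{-n^2}\OO .
$$
The same holds with $\alpha$ and $\beta$ exchanged, which gives \eqref{denom}.

In the situation of Theorem~\ref{main}, take $\alpha=\beta=1$. The same formula shows that $\varphi(q^{-n})\in q^{-n^2}\OO$. Now put $a=1+\eta$ and $b=1-\eta$ in \eqref{kernel} and differentiate at $\eta=0$. The numerator on the left is an even function of $\eta$, so its derivative vanishes. Applying $\Lambda$, we obtain
$$
(\theta\varphi)(q^{-n})=\sum_{m=0}^n\Big(2c_{n,m}'(1)f(q^m)-c_{n,m}(1)\,q^mf'(q^m)\Big)\in q^{-n^2}\OO .
$$
Thus \eqref{denom} holds again.

In both cases $\varphi$ is a polynomial by Theorem~\ref{zero}, and so is $f$ by Proposition~\ref{transform}.
\end{proof}

\section{Derivatives of higher order}
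Here we prove the first assertion of Theorem~\ref{higher}. The nodes are now $z_r=q^{\lfloor r/s\rfloor}$. Assume that $f$ is transcendental, has the arithmetic properties of the theorem, and satisfies $\gamma(f)<s/4$. We only use these properties in the following form: for $\nu<s$, the number $(\theta^\nu f)(q^n)$ lies in $\OO$ if $n\geq0$ and in $K$ if $n<0$. For $i\in\Z$ and $j\geq0$, put $f_{i,j}(z):=z^jf(q^iz)$.

By Jensen's formula, a nonzero entire function $g$ vanishing to order $s$ at every $q^n$, $n\geq0$, satisfies $\gamma(g)\geq s/2$. (For simple zeros, sharper forms of this uniqueness principle are in \cite[Lemma~6]{fk} and \cite[Section~2]{dj}.) Every linear combination $g$ of the $f_{i,j}$ and of monomials has $\gamma(g)<s/4$. Hence Lemma~\ref{det} applies to all the independent families below.

Choose $\eps>0$ such that $\gamma:=s/4-s^2\eps/4>\gamma(f)$. Then $L_f(v)\leq\gamma v^2+O(1)$ for all real $v$, and $\gamma\cdot(2x/s)^2=(1/s-\eps)x^2$. We have $\Lg\kappa_r\leq r^2/s+O(r)$. Estimating the integral $\Delta_r$ on the circle $|z|=2Q^u$, we get, for every $u\geq r/s$,
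\begin{equation}\label{cauchy}
\Lg\big(\kappa_r\Delta_r(f_{i,j})\big)\leq\frac{r^2}s+\gamma\cdot(u+i)^2-(r-j)u+O(r+j+|u+i|).
\end{equation}

\begin{proposition}
The functions $f_{i,j}$ $(i,j\geq0)$ are linearly dependent over $\C$.
\end{proposition}
\begin{proof}
Otherwise, apply Lemma~\ref{det} with $A_r=1$ to the $f_{i,j}$ with $0\leq i,j<M$. The left side of \eqref{identity} is a nonzero element of $\OO$. For $u=2r/s$, the right side of \eqref{cauchy} is
$$
-\eps r^2+O(Mr+M^2)\leq-\eps r^2/2+O(M^2).
$$
Summing over the $M^2$ rows gives $0\leq-\eps M^6/6+O(M^4)$, which is false for large $M$.
\end{proof}

\noindent
Let $e$ be the least integer such that the $f_{i,j}$ with $i\geq0$ and $j\leq e$ are linearly dependent. As in Section~\ref{sec:zero}, $e\geq1$. By a dilation of the variable, the $f_{i,j}$ with $i\in\Z$ and $j<e$ are linearly independent.

A linear combination of the $f_{i,j}$ with $i\geq0$ vanishes if and only if all the $\ell_r$ annihilate it. These are linear equations with coefficients in $\OO$, so a relation can be chosen over $\OO$. After a dilation, and after clearing denominators, it reads
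\begin{equation}\label{backward}
a(z)f(z)=\sum_{i=1}^da_i(z)f(q^iz),
\end{equation}
where $a\neq0$ and $a,a_i\in\OO[z]$ have degree at most $e$.

Choose $n_0\geq0$ such that $a(q^{-n})\neq0$ for $n>n_0$. Replace $f(z)$ by $cf(q^{-n_0}z)$, where $c\in\OO\setminus\{0\}$ is a common denominator of the $(\theta^\nu f)(q^{-n})$ with $1\leq n\leq n_0$ and $\nu<s$. This is the only use of the hypothesis at negative powers of $q$. The replacement changes neither $e$ nor $\gamma(f)$, and it allows us to assume that $a(q^{-n})\neq0$ for all $n\geq1$.

\begin{proposition}\label{multipliers}
For every $M\geq1$ there are polynomials $A_r$ $(r\geq0)$ with $A_r(z_r)\in\OO\setminus\{0\}$ such that
$$
\sum_{r\geq0}\Lg A_r(z_r)\leq\frac{seM^3}6+O(M^2),
$$
and such that $\ell_r(A_rz^j)$ and $\ell_r(A_rf_{-i,j})$ belong to $q^{j\lfloor r/s\rfloor}\OO$ for all $0\leq i\leq M$ and $j\geq0$.
\end{proposition}
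\begin{proof}
Put $B_l(z):=\prod_{k=1}^lq^{ek}a(q^{-k}z)\in\OO[z]$, with $B_l=1$ for $l\leq0$. Using \eqref{backward} at $q^{-l}z$ and induction on $l$, we see that for $i\leq l$ the function $B_l(z)f(q^{-i}z)$ is an $\OO[z]$-linear combination of the $f(q^tz)$, $t\geq0$. Set $A_r(z):=B_{M-n}(q^{-n}z)$, where $n=\lfloor r/s\rfloor$. Then
$$
\ell_r(A_rf_{-i,j})=q^{jn}\,\theta^{\nu_r}\big(z^jB_{M-n}(z)f(q^{n-i}z)\big)\big|_{z=1}\in q^{jn}\OO,
$$
and likewise for $z^j$. Finally $A_r(z_r)=B_{M-n}(1)$ is a nonzero element of $\OO$. It equals $1$ for $n\geq M$, and $\Lg A_r(z_r)\leq e(M-n)^2/2+O(M)$ for $n<M$. Each $n$ occurs for $s$ values of $r$, which gives the bound.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{higher}]
We apply Lemma~\ref{det} with the polynomials of Proposition~\ref{multipliers}. The left side $\mathcal D$ of \eqref{identity} is then a nonzero element of $\OO$.
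\smallskip

\noindent\emph{First case: $e\geq s$.} Take the $N=eM$ functions $f_{-i,j}$ with $0\leq i<M$ and $j<e$. With $u=2r/s+i$, inequality \eqref{cauchy} gives
$$
\Lg\big(\kappa_r\Delta_r(f_{-i,j})\big)\leq-\eps r^2-ir+O(r+M)\leq-\frac\eps2r^2-ir+O(M).
$$
Along any permutation, the sum of the products $ir_k$ is at least
$$
\sum_{k<eM}k\big(M-1-\lfloor k/e\rfloor\big)=\frac{e^2M^3}6+O(M^2).
$$
Therefore
$$
0\leq\Lg\mathcal D\leq\big(se-e^2-\eps e^3\big)\frac{M^3}6+O(M^2),
$$
which is false for large $M$.
\smallskip

\noindent\emph{Second case: $e<s$.} Let $D$ be a large multiple of $s$ and put $M=2D/s$. Take the $N=3D$ functions
$$
z^j\quad(0\leq j<2D),\qquad f_{-M,j}\quad(0\leq j<D).
$$
They are linearly independent because $f$ is not rational. We use Lemma~\ref{det} with $T=2D$ and bound the three parts of the right side of \eqref{identity}.

The factors $\kappa_r$ with $r<2D$ contribute at most $8D^3/(3s)+O(D^2)$ to $\Lg\mathcal D$. The factors $A_r(z_r)$ contribute at most $s^2M^3/6+O(M^2)=4D^3/(3s)+O(D^2)$. For $r\geq2D$ and $j<D$, the choice $u=M+2(r-j)/s$ is allowed in \eqref{cauchy}, and it gives
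$$
\Lg\big(\kappa_r\Delta_r(f_{-M,j})\big)\leq\frac{j^2-2(D-j)(r-j)}s-\eps(r-j)^2+O(r).
$$
Since $r-j\geq r/2\geq D$, the last two terms add up to at most $-\eps D^2/2$ for large $D$. The first term decreases with $r$, so we may replace $r_{2D+k}$ by $2D+k$ in it. The only part which then depends on both $j$ and $k$ is $2jk/s$. Hence the sum of the first terms along a permutation is largest for $j=k$, where it equals
$$
\frac1s\sum_{k<D}\big(k^2-4D(D-k)\big)=-\frac{5D^3}{3s}+O(D^2).
$$
Adding the three contributions, we obtain
\begin{equation}\label{last}
\Lg\mathcal D\leq\frac{7D^3}{3s}-\frac{\eps D^3}2+O(D^2).
\end{equation}

On the other hand, the entry of $\mathcal D$ in row $k$ and in a column with exponent $j$ is divisible by $q^{j\lfloor k/s\rfloor}$. In increasing order, the exponents of the columns are $j_t=\lfloor t/2\rfloor$ for $t<2D$ and $j_t=t-D$ for $2D\leq t<3D$. So $\mathcal D$ is divisible by $q^w$, where
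\begin{align*}
w&=\sum_{t<3D}j_t\Big\lfloor\frac{3D-1-t}s\Big\rfloor\\
&=\frac{D^3}s\Big(\int_0^2\frac x2(3-x)\,dx+\int_2^3(x-1)(3-x)\,dx\Big)+O(D^2)=\frac{7D^3}{3s}+O(D^2).
\end{align*}
As $\Lg\mathcal D\geq w$, this contradicts \eqref{last} for large $D$.
\end{proof}

\section{Remark on the optimality of the constants}
It remains to exhibit the transcendental functions announced in the three theorems. For Theorem~\ref{main}, differentiating the product which defines $E$ gives
$$
E(q^n)=0,\qquad E'(q^n)=-(q;q)_n\in\OO\qquad(n\geq0).
$$
Moreover $L_E(u)\leq u+\sum_{n\geq0}\Lg(1+Q^{u-n})+O(1)=u^2/2+O(u)$, and Jensen's formula gives the matching lower bound.

For the other two theorems we use the classical construction by Newton series, with the notation of Section~\ref{sec:det}.
\begin{itemize}
\item For Theorem~\ref{two}, put $s=2$ and $\lambda=1$, and take the nodes $z_{2n}=\alpha q^n$ and $z_{2n+1}=\beta q^n$.
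\item For Theorem~\ref{higher}, put $\lambda=3/2$. List $1,q,q^2,\dots$, each repeated $s$ times. For every $m\geq1$, insert $s$ copies of $q^{-m}$ after the last copy of $q^{m^2}$.
\end{itemize}
In both cases $z_k\ll Q^{k/s}$ for all $k$. If $z_r$ is not an inserted node, then $\Lg z_r=r/s+O(r^{\lambda-1})$, and $|z_r-z_k|\gg|z_r|$ whenever $k<r$ and $z_k\neq z_r$. Hence for such $r$,
$$
\Lg P_r^{(\nu_r)}(z_r)\geq r^2/s-O(r^\lambda).
$$

We look for $f=\sum_rc_rP_r$. The number $f^{(\nu_r)}(z_r)$ equals $c_rP_r^{(\nu_r)}(z_r)$ plus a quantity determined by $c_0,\dots,c_{r-1}$. If $\OO=\Z$ all these quantities are taken real. Since $\OO$ is a lattice in $\R$ or $\C$, and $K$ is dense there, we can choose the $c_r\neq0$ successively as follows. If $z_r$ is not inserted, we require $f^{(\nu_r)}(z_r)\in\OO$ and $c_rP_r^{(\nu_r)}(z_r)\ll1$. If $z_r$ is inserted, we require $f^{(\nu_r)}(z_r)\in K$ and $\Lg c_r\leq-r^2/s$.

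Let $|z|=Q^u$ with $u\geq1$, and put $x=r-su/2$. Then
\begin{align*}
\Lg\big(c_rP_r(z)\big)&\leq-\frac{r^2}s+\sum_{k<r}\max(u,k/s)+O(r^\lambda)\\
&\leq-\frac{r^2}s+ur+\frac{\max(r-su,0)^2}{2s}+O(r^\lambda)
\leq\frac{su^2}4-\frac{x^2}{2s}+O\big(u^\lambda+|x|^\lambda\big).
\end{align*}
Thus the series defines an entire function with the required values, and
$$
L_f(u)\leq su^2/4+O(u^\lambda).
$$
It is transcendental because $\Delta_r(f)=c_r\neq0$ for every $r$. In the case of Theorem~\ref{higher}, the first assertion of that theorem then forces $\gamma(f)=s/4$. This completes the proofs of Theorems~\ref{main}, \ref{two} and~\ref{higher}.

\end{document}
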